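\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ff}{\mathcal F}
\newcommand{\jj}{\mathcal J}
\newcommand{\lex}{\mathcal L}
\newcommand{\mm}{\mathcal M}
\newcommand{\sss}{\mathcal S}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\title{Short proofs of two theorems on large intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$-sets is \emph{intersecting} if it has no two disjoint members. The sharp form of Frankl's degree theorem, as stated by Kupavskii, gives the largest size of such a family under a lower bound on its diversity. We prove it using one fixed partition of the sets, according to the first initial segment of the ground set that they split evenly. The bound, its strict monotonicity and the diversities at which it is attained are all read off from this partition.

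A second partition gives a short proof of Kupavskii's structure theorem, which contains results of Han and Kohayakawa and of Kostochka and Mubayi.
\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]:=\{a,\ldots,b\}$, $[n]:=[1,n]$, and $\binom Xk$ for the family of $k$-subsets of $X$. A family is \underline{intersecting} if no two of its members are disjoint. Two families are \underline{cross-intersecting} if each member of one meets each member of the other. For $\ff\subset\binom{[n]}k$, let $\ff(\bar 1)$ consist of the members that avoid $1$, and let $\Delta(\ff)$ be the largest degree of an element. The \underline{diversity} of $\ff$ is $\gamma(\ff):=|\ff|-\Delta(\ff)$.

Throughout, $n>2k\ge6$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, an intersecting $\ff\subset\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members. Hilton and Milner \cite{HM} found the maximum when $\gamma(\ff)\ge1$. Frankl \cite{Fra1} extended their result to families of bounded degree, and Kupavskii and Zakharov gave his theorem the following form.

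\begin{thm}[\cite{KZ}]\label{thmkz}
If $\ff\subset\binom{[n]}k$ is intersecting and $\gamma(\ff)\ge\binom{n-u-1}{n-k-1}$ for some real $u$ with $3\le u\le k$, then
\[|\ff|\le\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\binom{n-u-1}{n-k-1}.\]
\end{thm}

The main theorem of Kupavskii's paper \cite[Theorems 2.3 and 2.4]{Kup} replaces this estimate by the exact answer for every lower bound on $\gamma(\ff)$ up to $\binom{n-4}{k-3}$. We state it as Theorem~\ref{thmmain} and prove it in Section~\ref{sec2}. As Kupavskii later pointed out \cite{Kup2}, much of this result had been obtained earlier by Goldwasser \cite{Gold}.

The proof in \cite{Kup} uses the Kruskal--Katona theorem and the description of maximal lexicographic pairs from \cite{FK}. One switching lemma moves an arbitrary pair to a ``resistant'' one. Another, by a case distinction and a sequence of switchings, compares two resistant pairs. We keep the Kruskal--Katona theorem and replace the rest by a single count. Sets avoiding $1$ are cancelled against sets containing $1$, block by block. The sets left uncancelled are counted by a function that is monotone by its definition, and the resistant numbers are exactly the places where it jumps.

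The same approach gives the structure theorem of \cite{Kup}. For $\bb\subset\binom{[2,n]}k$, put
\[\ff_\bb:=\bb\cup\Big\{A\in\binom{[n]}k\ :\ 1\in A,\ A\cap B\ne\emptyset\text{ for all }B\in\bb\Big\}.\]
For $i\in[k]$, let $\jj_i$ be the family $\ff_\bb$ with $\bb=\{[2,k+1],[i+1,k+i]\}$. Call a non-empty family $\mm$ \underline{minimal} if deleting any member enlarges the common intersection $\bigcap\mm$. A family with one member counts as minimal.

\begin{thm}[{\cite[Theorem 1.7]{Kup}, \cite{Kup2}}]\label{thmstr}
Let $n>2k\ge8$ and $3\le t\le k$. Let $\ff\subset\binom{[n]}k$ be an intersecting family in which $1$ has the largest degree.
\begin{enumerate}
\item If $\mm\subset\ff(\bar1)$ is minimal and $|\bigcap\mm|=t$, then $|\ff|\le|\ff_\mm|$. For $k\ge5$, equality holds only if $\ff=\ff_\mm$.
\item If $\ff(\bar1)\neq\emptyset$ and $|\bigcap\ff(\bar1)|\le t$, then $|\ff|\le|\jj_{k-t+1}|$. For $k\ge5$, equality holds only if $\ff$ is isomorphic to some $\jj_i$ with $i\ge k-t+1$, and $i=k-t+1$ if $n\ge3k-t$.
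\end{enumerate}
\end{thm}

The condition $n\ge3k-t$ is missing in \cite{Kup}. It is necessary, and was added in \cite{Kup2}. Theorem~\ref{thmstr} extends results of \cite{HK} and \cite{KM}. Its proof in \cite{Kup,Kup2} combines shifting, a shadow estimate and three rounds of switchings. In Section~\ref{sec3} we get part (1) from one submodular inequality and one partition.

Several ingredients are borrowed. Lemma~\ref{lemcell} is Sperner's double counting, in the setting in which it underlies the switchings of \cite{FK,KZ,Kup}. Evenly split initial segments are used for switching in \cite{KZ}. Viewing sets as walks goes back to Frankl (see \cite{Fra2}), and splitting sets at an initial segment also drives the injective proofs in \cite{FF,HuK}. Submodularity of neighbourhoods is a standard tool of matching theory; compare its use for cross-intersecting families in \cite{WZ}. Our deduction of part (2) of Theorem~\ref{thmstr} from part (1) is a condensed version of Kupavskii's.

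\section{The sharp diversity version of Frankl's theorem}\label{sec2}

For $\bb\subset\binom{[2,n]}k$, let $N(\bb)$ be the family of $k$-subsets of $[n]$ that contain $1$ and are disjoint from at least one member of $\bb$. Put
\[D(\bb):=|N(\bb)|-|\bb|,\qquad\text{so that}\qquad|\ff_\bb|=\binom{n-1}{k-1}-D(\bb).\]

In the \underline{lexicographic order}, $B$ precedes $B'$ if the least element of their symmetric difference lies in $B$. List $\binom{[2,n]}k$ in this order as $L_0,L_1,\ldots$, and put $\lex_\gamma:=\{L_0,\ldots,L_{\gamma-1}\}$. The only external result needed in this section is the Kruskal--Katona theorem, in the following form (cf.\ \cite[Theorem 2.1]{Kup}).

\begin{thm}[\cite{Kr,Ka}]\label{thmkk}
Every $\bb\subset\binom{[2,n]}k$ satisfies $|N(\bb)|\ge|N(\lex_{|\bb|})|$. Equivalently, $D(\bb)\ge D(\lex_{|\bb|})$.
\end{thm}

Put $\Gamma:=\binom{n-4}{k-3}$ and $\sss:=\lex_\Gamma$. Thus $\sss$ consists of the $k$-subsets of $[2,n]$ that contain $\{2,3,4\}$. Each integer $0\le\gamma\le\Gamma$ has a unique \underline{cascade form}
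\begin{equation}\label{eqcas}
\gamma=\sum_{i=1}^s\binom{n-b_i}{n-k-i},\qquad b_1<\ldots<b_s\le k+s,\quad 0\le s\le n-k-1.
\end{equation}
For $\gamma=\Gamma$ we have $s=1$ and $b_1=4$. For $\gamma<\Gamma$ all $b_i$ are at least $5$. If $\gamma\ge1$, put
\[S_\gamma:=[2,b_s]\setminus\{b_1,\ldots,b_{s-1}\}.\]

\begin{defi}
An integer $0\le\gamma\le\Gamma$ is \underline{resistant} if $\gamma=\Gamma$, or if $b_i>2i+2$ for all $i\in[s]$.
\end{defi}

The definition in \cite{Kup} also asks for $|S_\gamma|\le k$ and $s\le k-1$. Both follow from $2s+2<b_s\le k+s$, so the two definitions agree.

Let $0=\gamma_0<\gamma_1<\ldots<\gamma_m=\Gamma$ be the resistant numbers. Put $\Phi_0:=\binom{n-1}{k-1}$ and, for $l\in[m]$,
\[\Phi_l:=\gamma_l+\sum_{i=1}^r\binom{n-a_i}{n-k-i+1},\qquad\text{where }S_{\gamma_l}=\{a_1<\ldots<a_r\}.\]

\begin{thm}[{\cite[Theorems 2.3 and 2.4]{Kup}}]\label{thmmain}
Let $n>2k\ge6$ and $l\in[m]$.
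\begin{enumerate}
\item If $\aaa\subset\binom{[2,n]}{k-1}$ and $\bb\subset\binom{[2,n]}k$ are cross-intersecting and $\gamma_{l-1}<|\bb|\le\gamma_l$, then $|\aaa|+|\bb|\le\Phi_l$. In particular, $|\ff|\le\Phi_l$ for every intersecting $\ff\subset\binom{[n]}k$ with $\gamma_{l-1}<\gamma(\ff)\le\gamma_l$.
\item We have $\Phi_l<\Phi_{l-1}$.
\item The family $\ff_{\lex_{\gamma_l}}$ is intersecting, and has diversity $\gamma_l$ and size $\Phi_l$.
\end{enumerate}
\end{thm}

\subsection{Two standard facts}
For disjoint $P,Q\subset[n]$, put
\[\cc(P,Q):=\Big\{F\in\binom{[n]}k\ :\ P\subset F,\ F\cap Q=\emptyset\Big\}.\]
If $1\in Q$ and $|Q|\le|P|\le k$, we call $\cc=\cc(P,Q)$ a \underline{cell} and $\cc^*:=\cc(Q,P)$ its \underline{mirror}. A cell always comes with its pair $(P,Q)$.

\begin{lem}\label{lemcell}
If $\cc=\cc(P,Q)$ is a cell and $\bb\subset\cc$, then $|N(\bb)\cap\cc^*|\ge|\bb|$. Equality holds exactly when $\bb=\emptyset$, or when $\bb=\cc$ and $|P|=|Q|$.
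\end{lem}

\begin{proof}
Put $a=k-|P|$, $b=k-|Q|$ and $Y=[n]\setminus(P\cup Q)$. Then $a\le b$ and $|Y|>a+b$. Identify $\cc$ with $\binom Ya$ and $\cc^*$ with $\binom Yb$. Then $|\cc|\le|\cc^*|$, with equality only for $a=b$. The disjointness graph between $\cc$ and $\cc^*$ is biregular, with positive degrees. It is connected, since two $a$-sets whose union has size $a+1$ have a common neighbour. Counting edges gives $|N(\bb)\cap\cc^*|/|\cc^*|\ge|\bb|/|\cc|$, and by connectedness this is an equality only for $\bb=\emptyset$ and $\bb=\cc$.
\end{proof}

The second fact is the usual meaning of the cascade form. In the notation of \eqref{eqcas},
\begin{equation}\label{eqL}
L_\gamma=[2,k+s+1]\setminus\{b_1,\ldots,b_s\}.
\end{equation}
Indeed, a $k$-set $B\subset[2,n]$ precedes the right-hand side if and only if
\begin{equation}\label{eqtrace}
B\cap[b_i]=[2,b_i]\setminus\{b_1,\ldots,b_{i-1}\}\quad\text{for some }i\in[s].
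\end{equation}
The $i$-th of these traces has $b_i-i\le k$ elements, so it belongs to $\binom{n-b_i}{n-k-i}$ sets. These numbers add up to $\gamma$.

\subsection{Proof of Theorem~\ref{thmmain}}
For $B\in\sss$, consider the walk
\[h_B(x):=|B\cap[x]|-|[x]\setminus B|.\]
Its steps are $\pm1$, and $h_B(4)=2$, while $h_B(n)=2k-n<0$. Let $\sigma=\sigma(B)$ be the first $x>4$ with $h_B(x)=0$. The \underline{block} of $B$ is the cell $\cc(B\cap[\sigma],[\sigma]\setminus B)$; here $|P|=|Q|$. All members of a block have the same walk up to $\sigma$. Hence the blocks partition $\sss$, and each block is an interval of the lexicographic order.

For a $k$-set $A\ni1$, let $\pi(A)$ consist of the $k$ smallest elements of $[n]\setminus A$. This is the lexicographically first $k$-set disjoint from $A$, so
\begin{equation}\label{eqpi}
A\in N(\lex_\gamma)\quad\Longleftrightarrow\quad\pi(A)\in\lex_\gamma.
\end{equation}
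If $A$ lies in the mirror of a block $\cc(P,Q)$, then $[n]\setminus A$ begins with the elements of $P$, and $|P|\le k$. Therefore \emph{$\pi$ maps the mirror of each block into that block}. In particular, these mirrors are pairwise disjoint.

Call a $k$-set $A\ni1$ \underline{free} if it lies in none of these mirrors. Let $\rho(\gamma)$ be the number of free sets in $N(\lex_\gamma)$.

\begin{lem}\label{lemrho}
For $0\le\gamma\le\Gamma$ we have $D(\lex_\gamma)\ge\rho(\gamma)$, with equality if and only if $\lex_\gamma$ is a union of blocks.
\end{lem}

\begin{proof}
By \eqref{eqpi}, a set in the mirror of a block $\cc$ belongs to $N(\lex_\gamma)$ if and only if it belongs to $N(\lex_\gamma\cap\cc)$. Summing over all blocks,
\[D(\lex_\gamma)-\rho(\gamma)=\sum_\cc\big(|N(\lex_\gamma\cap\cc)\cap\cc^*|-|\lex_\gamma\cap\cc|\big).\]
Now apply Lemma~\ref{lemcell} to each term.
\end{proof}

\begin{lem}\label{lemjump}
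Let $0\le\gamma<\Gamma$. If $\gamma$ is resistant, then $\{L_\gamma\}$ is a block and $\rho(\gamma+1)>\rho(\gamma)$. Otherwise, $\rho(\gamma+1)=\rho(\gamma)$.
\end{lem}

\begin{proof}
Put $L=L_\gamma$. By \eqref{eqpi}, $\rho(\gamma+1)-\rho(\gamma)$ is the number of free sets $A$ with $\pi(A)=L$. By \eqref{eqL}, the downward steps of $h_L$ in $[5,\max L]$ occur at $b_1,\ldots,b_s$, and $h_L(b_i)=b_i-2i-2$. So $\gamma$ is resistant if and only if $\sigma(L)>\max L$.

Suppose that $\sigma(L)\le\max L$. If $\pi(A)=L$, then $[n]\setminus A$ agrees with $L$ on $[\max L]$. Thus $A$ lies in the mirror of the block of $L$, and is not free.

Suppose that $\sigma(L)>\max L$. Then $\sigma(L)=2k$, the block of $L$ is $\{L\}$, and its mirror is $\{[2k]\setminus L\}$. The set $A=([2k-1]\setminus L)\cup\{n\}$ has $\pi(A)=L$, so it can lie in no other mirror. It does not lie in this one, since $n>2k$. Hence $A$ is free.
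\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For resistant $\gamma$, the family $\lex_\gamma$ is a union of blocks: either it is $\sss$, or the next set $L_\gamma$ is a block by itself. Let $\gamma_{l-1}<|\bb|\le\gamma_l$. Theorem~\ref{thmkk} and the two lemmas give
\begin{equation}\label{eqchain}
D(\bb)\ge D(\lex_{|\bb|})\ge\rho(|\bb|)=\rho(\gamma_l)=D(\lex_{\gamma_l})>\rho(\gamma_{l-1})=D(\lex_{\gamma_{l-1}}).
\end{equation}
If $\aaa$ and $\bb$ are cross-intersecting, then $|\aaa|+|\bb|\le\binom{n-1}{k-1}-D(\bb)$. An intersecting $\ff$ in which $1$ has the largest degree gives such a pair, with $\bb=\ff(\bar1)$ and $|\bb|=\gamma(\ff)$. So \eqref{eqchain} proves (1) and (2) with $|\ff_{\lex_{\gamma_l}}|$ in place of $\Phi_l$. It remains to check (3).

Let $1\le\gamma\le\Gamma$ and $S_\gamma=\{a_1<\ldots<a_r\}$. Take a $k$-set $A\ni1$ and put $C=[n]\setminus A$. The traces in \eqref{eqtrace} end at $b_i$ and have at most $k$ elements, so $\pi(A)$ has one of them if and only if $C$ does. This happens when $C\cap[b_s]=S_\gamma$, or when $C$ first differs from $S_\gamma$ at one of $b_1,\ldots,b_{s-1}$. By \eqref{eqpi}, we thus have $A\notin N(\lex_\gamma)$ exactly when the first difference is at some $a_i$, that is, when $C\cap[a_i]=\{a_1,\ldots,a_{i-1}\}$. There are $\binom{n-a_i}{n-k-i+1}$ such sets $C$. Hence $|\ff_{\lex_{\gamma_l}}|=\Phi_l$.

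Finally, $\ff_{\lex_\gamma}$ is intersecting because $\lex_\gamma\subset\sss$. If $x\in B\in\lex_\gamma$, then $(B\setminus\{x\})\cup\{1\}$ meets $\{2,3,4\}$, and so belongs to $\ff_{\lex_\gamma}$. Therefore the degree of $x$ is at most that of $1$, and the diversity is $\gamma$.
\end{proof}

\subsection{Equality and an example}
The last paragraph applies to every $\gamma\le\Gamma$. So \eqref{eqchain} and Lemma~\ref{lemrho} also answer the question treated in \cite[Theorem 2.9]{Kup}: for $\gamma_{l-1}<\gamma\le\gamma_l$, an intersecting family of diversity $\gamma$ and size $\Phi_l$ exists if and only if $\lex_\gamma$ is a union of blocks.

For example, let $k=4$. There are three blocks: the single set $\{2,3,4,5\}$, the single set $\{2,3,4,6\}$, and all sets $\{2,3,4,x\}$ with $x\ge7$. The resistant numbers are $0$, $1$ and $n-4$. The bound $\Phi_2$ is attained at the diversities $2$ and $n-4$, and at none between them.

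\section{Beyond Hilton--Milner: proof of Theorem~\ref{thmstr}}\label{sec3}

In this section $k\ge4$. Let $\mm=\{M_1,\ldots,M_z\}\subset\binom{[2,n]}k$ be minimal, with at least three common elements. If $z\ge2$, then for each $l\in[z]$ some element lies in every member except $M_l$. After renaming the elements of $[2,n]$, we may assume that this element is $4+l$ and that $\mm\subset\sss$. Looking at $M_1$, we see that $z\le k-2<\Gamma$.

The inequality below is the core of the theorem. It is implicit in \cite{Kup,Kup2}, and is stated and generalized by Huang and Kupavskii in \cite{HuangK}.

\begin{prop}\label{propmin}
If $\mm\subset\bb\subset\binom{[2,n]}k$ and $|\bb|\le\Gamma$, then $D(\bb)\ge D(\mm)$. For $k\ge5$, the inequality is strict unless $\bb=\mm$.
\end{prop}

\begin{proof}
\textbf{Reduction to $\bb\subset\sss$.} Suppose that $\bb\not\subset\sss$. Then $g:=|\bb\cup\sss|$ satisfies $\Gamma<g<2\Gamma$. In the lexicographic order, $\sss$ is followed by the cell $\cc(\{2,3\},\{1,4\})$, which has $\binom{n-4}{k-2}\ge\Gamma$ members. So $\lex_g\setminus\sss$ is a non-empty proper part of this cell. The sets in its mirror contain $4$, and hence lie outside $N(\sss)$. By Theorem~\ref{thmkk} and Lemma~\ref{lemcell},
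\[D(\bb\cup\sss)\ge D(\lex_g)>D(\sss).\]
Since $N(\bb\cup\sss)=N(\bb)\cup N(\sss)$ and $N(\bb\cap\sss)\subset N(\bb)\cap N(\sss)$, we also have
\[D(\bb\cap\sss)+D(\bb\cup\sss)\le D(\bb)+D(\sss).\]
Thus $D(\bb\cap\sss)<D(\bb)$, and it suffices to treat $\bb\subset\sss$.

\textbf{A partition of $\sss\setminus\mm$.} Given $B\in\sss\setminus\mm$, start with $P=\{2,3,4\}$ and $Q=\{1\}$. While some member of $\mm$ is disjoint from $Q$, examine the least $x\notin P\cup Q$ that lies in such a member. Add $x$ to $P$ if $x\in B$, and to $Q$ otherwise. Such an $x$ exists, since otherwise a member of $\mm$ would be contained in $P\subset B$, and so would equal $B$.

At the end, $Q$ meets every member of $\mm$. So $\cc(P,Q)\subset\sss\setminus\mm$, and $\cc(Q,P)$ is disjoint from $N(\mm)$. All sets in $\cc(P,Q)$ give the same run as $B$. Two different runs part at an element that one puts in $P$ and the other in $Q$. Hence the families $\cc(P,Q)$ partition $\sss\setminus\mm$, and the families $\cc(Q,P)$ are pairwise disjoint.

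We check that $|Q|\le|P|$. Each element added to $Q$ meets a new member of $\mm$, so $|Q|\le z+1$. If $z=1$, this gives $|Q|<|P|$. Let $z\ge2$. If $[5,z+4]\subset B$, then these are the first elements examined, and $|P|\ge z+3>|Q|$. Otherwise, the first element added to $Q$ is some $4+l$. It meets every member except $M_l$, so $|Q|=3\le|P|$. We have $|Q|=|P|$ only if the first two elements examined both go to $Q$, which gives $\cc_0:=\cc(\{2,3,4\},\{1,5,6\})$.

So all parts are cells. Summing over them and using Lemma~\ref{lemcell},
\[D(\bb)-D(\mm)=|N(\bb)\setminus N(\mm)|-|\bb\setminus\mm|\ge\sum_\cc\big(|N(\bb\cap\cc)\cap\cc^*|-|\bb\cap\cc|\big)\ge0.\]

\textbf{Equality.} If equality holds and $\bb\ne\mm$, then Lemma~\ref{lemcell} forces $z\ge2$, $\bb\setminus\mm=\cc_0$ and $N(\bb)\setminus N(\mm)=\cc_0^*$. For $k\ge5$, the set $M_1$ has an element $y\ge7$. Take any $A\in\cc(\{1,5,y\},\{2,3,4,6\})$. Then $A$ meets every member of $\mm$, and $A\notin\cc_0^*$. But $|[7,n]\setminus A|=n-k-4\ge k-3$, so $A\in N(\cc_0)$, a contradiction.
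\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstr}]
Put $\bb=\ff(\bar1)$ if $\gamma(\ff)\le\Gamma$, and $\bb=\sss$ otherwise. In both cases $|\bb|\le\Gamma$ and $|\ff|\le|\ff_\bb|$. In the second case, the latter inequality is Theorem~\ref{thmkz} with $u=3$, since $|N(\sss)|=\binom{n-4}{k-1}$.

(1) With the elements named as above, we have $\mm\subset\bb$. Proposition~\ref{propmin} gives $|\ff|\le|\ff_\bb|\le|\ff_\mm|$. For $k\ge5$, equality requires $\bb=\mm$. As $|\mm|<\Gamma$, we are then in the first case, and $\ff=\ff_\mm$.

(2) For $t=k$, apply (1) to a single set. Let $t<k$, and note that $|\bigcap\bb|\le t$. We use the standard $(i,j)$-shifts, $2\le i<j\le n$, which replace $j$ by $i$ in a member whenever this gives a $k$-set not yet in the family. Shifts preserve sizes and keep cross-intersecting pairs cross-intersecting \cite{Fra2}, so they do not increase $D$. A shift adds at most one element, namely $i$, to the common intersection.

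Apply shifts to $\bb$ until the resulting family $\bb'$ has exactly $t$ common elements, or has fewer and is invariant under all shifts. In the latter case some member omits an element of $[2,t+1]$. By invariance, $\bb'$ then contains $[2,k+2]\setminus\{y\}$ for all $y\in[t+2,k+2]$, and these sets have common intersection $[2,t+1]$. In either case, $\bb'$ contains a minimal family $\mm=\{M_1,\ldots,M_z\}$ with $|\bigcap\mm|=t$ and $z\ge2$. By Proposition~\ref{propmin}, $D(\bb)\ge D(\bb')\ge D(\mm)$.

We estimate $D(\mm)$ by the count of \cite[Lemma 3.1]{Kup}. List $M_1\setminus\bigcap\mm$ as $x_1,\ldots,x_{k-t}$, so that for $j<z$ the element $x_j$ lies in every member except $M_{j+1}$. For each $j\in[k-t]$, choose $M^j\in\mm$ with $x_j\notin M^j$. The families
\[\cc\big(\{1,x_j\},\,M^j\cup\{x_1,\ldots,x_{j-1}\}\big),\qquad j\in[k-t],\]
are pairwise disjoint and lie in $N(\mm)\setminus N(\{M_1\})$. The $j$-th has at least $\binom{n-k-j-1}{k-2}$ members. For $2\le j<z$, the set $M^j=M_{j+1}$ contains $x_1,\ldots,x_{j-1}$. The $j$-th family then has $\binom{n-k-2}{k-2}$ members, which exceeds the previous estimate by at least $\binom{n-k-3}{k-3}\ge2$. Therefore
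\[D(\mm)\ge D_t+z-2,\qquad\text{where}\quad D_t:=\binom{n-k-1}{k-1}+\sum_{j=1}^{k-t}\binom{n-k-j-1}{k-2}-2.\]
For two sets with $t$ common elements the count is exact, so $|\jj_{k-t+1}|=\binom{n-1}{k-1}-D_t$. This proves $|\ff|\le|\jj_{k-t+1}|$.

For $k\ge5$, equality requires $\bb'=\mm$ and $z=2$. Then $|\bb|=2<\Gamma$, so $\bb=\ff(\bar1)$, and $\ff=\ff_\bb$ is isomorphic to $\jj_i$ with $i=k+1-|\bigcap\bb|\ge k-t+1$. If $n\ge3k-t$, then $D_{t-1}-D_t=\binom{n-2k+t-2}{k-2}>0$, which excludes $i>k-t+1$.
\end{proof}

\section{Conclusion}

Both proofs partition a family of sets avoiding $1$ into cells with pairwise disjoint mirrors, and apply Lemma~\ref{lemcell} once to each cell. For Theorem~\ref{thmmain}, a cell is closed when its trace becomes balanced. For Theorem~\ref{thmstr}, it is closed when the excluded elements meet every member of $\mm$.

Our comparisons of proofs are with \cite{Kup,Kup2}. We know Goldwasser's paper \cite{Gold} only through the remark in \cite{Kup2}, and have not compared our argument with his. We have not treated the weighted and general-uniformity variants in \cite{Kup}, or the two results obtained there by the junta method.

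\end{document}
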